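\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{remark}[thm]{Remark}

\newcommand{\expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\nsg}{\mathcal{S}}
\newcommand{\gens}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{A short proof of the threshold theorem for random numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Loera, O'Neill and Wilburne on the cofiniteness and the expected embedding dimension, genus and Frobenius number of a random numerical semigroup, with slightly better upper bounds. The main step is to estimate the expected \emph{logarithm} of the number of small elements of the semigroup, which takes one application of linearity of expectation. No simplicial complexes, concentration inequalities or partition asymptotics are needed.
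\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{numerical semigroup} we mean a set $S\subset\ZZ_{\ge0}$ that contains $0$ and is closed under addition. The positive integers missing from $S$ are its \emph{gaps}, and $S$ is \emph{cofinite} if there are finitely many of them. In that case their number is the \emph{genus} $g(S)$, and the largest is the \emph{Frobenius number} $F(S)$. The \emph{embedding dimension} $e(S)$ counts the \emph{minimal generators} of $S$, the nonzero elements that are not a sum of two nonzero elements. A general reference is~\cite{RG}.

Early work on typical numerical semigroups, by Arnol'd~\cite{Arnold}, Bourgain and Sinai~\cite{BS}, and Aliev, Henk and Hinrichs~\cite{AHH}, kept the number of generators fixed. De Loera, O'Neill and Wilburne~\cite{DOW} let it vary, in an analogue of the Erd\H os--R\'enyi random graph:
\begin{enumerate}
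\item take a positive integer $M$ and a probability $p$;
\item put each of $1,\dots,M$ into a set $\gens$ with probability $p$, independently;
\item let $\nsg=\langle\gens\rangle$ be the semigroup generated by $\gens$.
\end{enumerate}
We write $\nsg\sim S(M,p)$. The purpose of this note is to give a simple proof of their main theorem \cite[Theorems~1.1 and~6.4]{DOW}, in the following form.

\begin{thm}\label{t:main}
Let $\nsg\sim S(M,p)$ with $p=p(M)$, and let $M\to\infty$.
\begin{enumerate}[a)]
\item If $p\ll 1/M$, then $\nsg=\{0\}$ a.a.s.
\item If $1/M\ll p\ll1$, then $\nsg$ is cofinite a.a.s., and $\expect{e(\nsg)}$, $\expect{g(\nsg)}$ and $\expect{F(\nsg)}$ all tend to infinity.
\item If $p(M)$ has a positive limit, then the three expectations have finite limits. With $p$ now denoting the limit of $p(M)$,
\begin{align*}
\frac{6-8p+3p^2}{2-2p^2+p^3}&\le\lim_{M\to\infty}\expect{e(\nsg)}\le\frac1p,\\
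\frac{6-14p+11p^2-3p^3}{2p-2p^3+p^4}&\le\lim_{M\to\infty}\expect{g(\nsg)}\le\frac{1-p}{p^2},\\
\frac{6-14p+11p^2-3p^3}{2p-2p^3+p^4}&\le\lim_{M\to\infty}\expect{F(\nsg)}\le\frac{2(1-p)}{p^2}.
\end{align*}
\end{enumerate}
\end{thm}

The lower bounds in (c) are those of~\cite{DOW}. The upper bounds there are ours multiplied by $2-p^2\ge1$, and $p(M)$ is assumed there to be monotone, which we do not need.

The argument in~\cite{DOW} uses the second moment method for cofiniteness, and the $h$-vector of a shellable complex of irreducible semigroups for the expectations. Morales's thesis~\cite{Morales}, which we cite from memory and could not consult, gives a more elementary treatment of the lower bounds. For $M=\infty$ and $p\to0$, Bogart and Morales~\cite{BM} improved the upper bounds, and Kravitz, Morales and Schildkraut~\cite{KMS} found the true orders of magnitude: $\log^2(1/p)$ for $e$, and $p^{-1}\log^2(1/p)$ for $g$ and $F$. See~\cite{BK} for higher dimensions.

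The work closest to ours is \cite[Section~2]{KMS}, which shows that $\nsg$ has few small elements by counting coefficient vectors. That proof splits the generators into three ranges, applies Chernoff's bound and the Hardy--Ramanujan formula, and then makes a separate argument for the embedding dimension. We also count coefficient vectors, but take a logarithm before averaging, so that no control on the positions of the generators is required (Lemma~\ref{l:log}). A proportionality between gaps and minimal generators, already present in~\cite{DOW}, is then used in both directions (Proposition~\ref{p:identity}). It turns many gaps into many minimal generators, which gives~(b), and it turns a trivial upper bound on $e$ into the other upper bounds in~(c). Cofiniteness needs only a union bound (Theorem~\ref{t:cofinite}).

\section{Background}\label{sec:background}

Throughout, $q=1-p$ and $[N]=\{1,\dots,N\}$. We write $f\ll h$ if $f/h\to0$, and an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$, in both cases as $M\to\infty$. Following~\cite{BM}, we also use the model $S(\infty,p)$, in which every positive integer is eligible for $\gens$.

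\begin{conv}
As in \cite[Convention~5.1]{DOW}, $g(S)=F(S)=0$ if $S$ is not cofinite. We also put $F(\ZZ_{\ge0})=0$, which is implicit in the use of $g\le F$ in~\cite{DOW}.
\end{conv}

We need three classical facts.

\begin{lm}\label{l:classical}
Let $S$ be a numerical semigroup.
\begin{enumerate}[(a)]
\item $e(S)\le m$ for every nonzero $m\in S$.
\item $g(S)\le F(S)\le 2g(S)$.
\item If $B\subset[K]$ and $\gcd(B)=1$, then $\langle B\rangle$ contains every integer $n\ge K^3$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Distinct minimal generators are incongruent modulo $m$.

(b) We may assume $F(S)>0$. All gaps lie in $[F(S)]$, and for $0\le x\le F(S)$ at least one of $x$ and $F(S)-x$ is a gap.

(c) Write $n=\sum_{b\in B}c_bb$ with $c_b\in\ZZ$, and fix $m\in B$. By adjusting $c_m$, we may arrange that $0\le c_b<m$ for all $b\ne m$. These terms total at most $K^3\le n$, so $c_m\ge0$ as well.
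\end{proof}

\section{Cofiniteness}\label{sec:cofinite}

We locate the threshold by a union bound over the possible common divisors of $\gens$.

\begin{thm}\label{t:cofinite}
Let $\nsg\sim S(M,p)$ with $2\le M<\infty$, and put $\lambda=pM$. Then
\[
\prob{\nsg\ne\{0\}}\le\lambda
\qquad\text{and}\qquad
\prob{\nsg\text{ is not cofinite}}\le(1+\lambda+\lambda^2)\exp(-\lambda/2).
\]
\end{thm}

\begin{proof}
The first bound holds because $\expect{|\gens|}=\lambda$. If $\nsg$ is not cofinite, then by Lemma~\ref{l:classical}(c) either $|\gens|\le1$, or for some $d\ge2$ the set $\gens$ contains two multiples of $d$ and no non-multiple. In $[M]$ there are at most $M/d$ multiples and at least $M/2$ non-multiples. The probability is therefore at most
\[
q^M+\lambda q^{M-1}+\sum_{d\ge2}\frac{\lambda^2}{d^2}\,q^{M/2}\le(1+\lambda+\lambda^2)\,q^{M/2},
\]
and $q\le\exp(-p)$.
\end{proof}

\section{Expected number of minimal generators}\label{sec:mingens}

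In this section we prove that the three expectations diverge when $1/M\ll p\ll1$. We start with the link between gaps and minimal generators from \cite[Sections~5 and~6]{DOW}.

\begin{defn}
For $n\in[M]$, let $a_n=\prob{n\notin\langle\gens\cap[n-1]\rangle}$. Let $g_N(S)$ be the number of gaps of $S$ in $[N]$.
\end{defn}

\begin{prop}\label{p:identity}
If $\nsg\sim S(M,p)$ and $N\le M\le\infty$, then
\[
\expect{e(\nsg)}=p\sum_{n=1}^Ma_n
\qquad\text{and}\qquad
\expect{g_N(\nsg)}=q\sum_{n=1}^Na_n.
\]
In particular, $\expect{e(\nsg)}\ge p\,\expect{g_N(\nsg)}$.
\end{prop}

\begin{proof}
If $n\in\langle\gens\cap[n-1]\rangle$, then $n$ is neither a minimal generator nor a gap. Otherwise it is a minimal generator if $n\in\gens$ and a gap if $n\notin\gens$. The event $n\in\gens$ is independent of $\gens\cap[n-1]$.
\end{proof}

The next lemma is the key step.

\begin{lm}\label{l:log}
If $\nsg\sim S(M,p)$ and $N\in[M]$, then $\expect{\log|\nsg\cap[0,N]|}\le pN\log4$.
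\end{lm}

\begin{proof}
Every element of $\nsg\cap[0,N]$ has the form $\sum_{a\in\gens\cap[N]}c_aa$ with integers $0\le c_a\le N/a$. Hence $|\nsg\cap[0,N]|\le\prod_{a\in\gens\cap[N]}(1+N/a)$, and by linearity of expectation
\[
\expect{\log|\nsg\cap[0,N]|}\le p\sum_{a=1}^N\log\frac{N+a}{a}=p\log\binom{2N}{N}\le pN\log4.\qedhere
\]
\end{proof}

\begin{thm}\label{t:diverge}
Let $\nsg\sim S(M,p)$ with $1/M\ll p\ll1$. Then $\expect{e(\nsg)}$, $\expect{g(\nsg)}$ and $\expect{F(\nsg)}$ tend to infinity.
\end{thm}

\begin{proof}
Fix $c>0$ and let $N=\lfloor c/p\rfloor$. Then $N\to\infty$, $pN\to c$, and $N\le M$ for large $M$. The logarithm in Lemma~\ref{l:log} is nonnegative since $0\in\nsg$, so Markov's inequality gives
\[
\prob{|\nsg\cap[0,N]|>N/2}\le\frac{c\log4}{\log(N/2)}\to0.
\]
Thus $g_N(\nsg)\ge N/2$ a.a.s. Since $\nsg$ is cofinite a.a.s.\ by Theorem~\ref{t:cofinite}, we get $F(\nsg)\ge g(\nsg)\ge N/2$ a.a.s., so $\expect{g(\nsg)}$ and $\expect{F(\nsg)}$ tend to infinity. By Proposition~\ref{p:identity},
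\[
\expect{e(\nsg)}\ge p\,\expect{g_N(\nsg)}\ge(1-o(1))\,pN/2\to c/2,
\]
and $c$ was arbitrary.
\end{proof}

The following two remarks are not needed for Theorem~\ref{t:main}.

\begin{remark}
Combined with Rankin's trick, the same method reaches the true order of growth. Let $\nsg\sim S(\infty,p)$. For $t>0$ we have $|\nsg\cap[0,N]|\le\exp(tN)\prod_{a\in\gens\cap[N]}(1-\exp(-ta))^{-1}$, so
\[
\expect{\log|\nsg\cap[0,N]|}\le tN-p\int_0^\infty\log(1-\exp(-tx))\,dx=tN+\frac{\pi^2p}{6t}.
\]
The best $t$ gives $\pi\sqrt{2pN/3}$. For $N=\lfloor\frac1{100}p^{-1}\log^2(1/p)\rfloor$ and small $p$, this is at most $\frac12\log(N/2)$. Markov's inequality then gives $\expect{g(\nsg)}\ge\expect{g_N(\nsg)}\ge N/4$, and hence $\expect{e(\nsg)}\ge pN/4$. Up to constants, these are the lower bounds on the expectations in \cite[Theorem~1.1]{KMS}.
\end{remark}

\begin{remark}
In the October 2017 arXiv version of~\cite{DOW}, the proof that $\expect{e(\nsg)}\to\infty$ (Theorem~5.5 there) applies a lower bound on the $h$-vector entries $h_{n,i}$, proved for $i\ge1$, also at $i=0$, where it fails. The proof above does not depend on that step.
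\end{remark}

\section{Approximations}\label{sec:approx}

It remains to treat the case in which $p(M)$ has a positive limit. We first pass to $M=\infty$. Consecutive generators are used to control the Frobenius number, as they are in \cite[Lemma~6.2]{DOW} and \cite[Lemma~4.1]{BM}.

\begin{lm}\label{l:limit}
Suppose $p(M)\to p>0$. Let $\nsg_M\sim S(M,p(M))$ and $\nsg_\infty\sim S(\infty,p)$. Then $\nsg_\infty$ is almost surely cofinite, and $\expect{X(\nsg_M)}\to\expect{X(\nsg_\infty)}<\infty$ for each $X\in\{e,g,F\}$.
\end{lm}

\begin{proof}
Take independent uniform variables $U_1,U_2,\ldots$ in $(0,1)$, and generate $\nsg_M$ and $\nsg_\infty$ by
\[
\gens_M=\{n\le M:U_n<p(M)\}\qquad\text{and}\qquad\gens_\infty=\{n:U_n<p\}.
\]
Discarding finitely many $M$, assume $p(M)\ge p/2$. Let $K$ be the least positive even integer with $U_{K-1},U_K<p/2$. Then $K/2$ is geometrically distributed, so $\expect{K^3}<\infty$.

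If $K\le M\le\infty$, then $\nsg_M$ contains $K-1$ and $K$, and so it contains every $n\ge K^3$ by Lemma~\ref{l:classical}(c). If $M<K$, then $\gens_M\subset[K]$, and the same conclusion holds unless $\nsg_M$ is not cofinite. In all cases $g(\nsg_M)\le F(\nsg_M)\le K^3$, and $e(\nsg_M)\le K$ by Lemma~\ref{l:classical}(a).

Almost surely no $U_n$ equals $p$. Then for all large $M$ the sets $\gens_M$ and $\gens_\infty$ agree on $[K^3]$, and hence $\nsg_M=\nsg_\infty$. Dominated convergence finishes the proof.
\end{proof}

By Proposition~\ref{p:identity}, we now only have to estimate $\sum a_n$. The upper bound below comes from an observation in \cite[Remark~6.5]{DOW}. The lower bound is that of \cite[Proposition~6.3]{DOW}, obtained here as the probability of an explicit event.

\begin{prop}\label{p:sum}
In the model $S(\infty,p)$ with $0<p\le1$,
\[
\frac{6-8p+3p^2}{2p-2p^3+p^4}\le\sum_{n=1}^\infty a_n\le\frac1{p^2}.
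\]
\end{prop}

\begin{proof}
Proposition~\ref{p:identity} and Lemma~\ref{l:classical}(a) give $p\sum a_n=\expect{e(\nsg)}\le\expect{\min\gens}=1/p$.

For the lower bound, let $b_n$ be the probability that $\gens$ contains no integer $i\le n/3$, does not contain $n/2$, and contains no pair $\{i,n-i\}$ with $n/3<i<n/2$. On this event $n$ is not a sum of two elements of $\gens$, and any sum of three or more exceeds $n$. So $a_n\ge b_n$.

The forbidden integers and pairs are disjoint, so $b_n$ is a product with a factor $q$ for each integer and a factor $1-p^2$ for each pair. Replacing $n$ by $n+6$ adds two forbidden integers and one forbidden pair, so $b_{n+6}=q^2(1-p^2)\,b_n$. The values $b_1,\dots,b_6$ are $1$, $q$, $q$, $q^2$, $q(1-p^2)$, $q^3$, with sum $1+2q+3q^2$. Therefore
\[
\sum_{n=1}^\infty a_n\ge\sum_{n=1}^\infty b_n=\frac{1+2q+3q^2}{1-q^2(1-p^2)}=\frac{6-8p+3p^2}{2p-2p^3+p^4}.\qedhere
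\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Parts (a) and (b) follow from Theorems~\ref{t:cofinite} and~\ref{t:diverge}. For (c), let $\sigma=\sum_{n\ge1}a_n$, computed at the limiting value $p$. Lemma~\ref{l:limit}, Proposition~\ref{p:identity} and Lemma~\ref{l:classical}(b) show that the three limits exist and satisfy
\[
\lim_{M\to\infty}\expect{e(\nsg)}=p\sigma,\qquad
\lim_{M\to\infty}\expect{g(\nsg)}=q\sigma,\qquad
q\sigma\le\lim_{M\to\infty}\expect{F(\nsg)}\le2q\sigma.
\]
Substituting the bounds of Proposition~\ref{p:sum} gives the six inequalities.
\end{proof}

\end{document}
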